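\documentclass[eqsecnum,prd,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\rin}{{\rm in}}
\newcommand{\rup}{{\rm up}}
\newcommand{\cO}{{\cal O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\trace}{Tr}

\begin{document}

\title{Detweiler's redshift variable at arbitrarily high post-Newtonian order: growth of the self-force coefficients and divergence of the series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the exact large-order growth rate of the half-integer terms and of the logarithmic terms in the post-Newtonian expansion of the first-order self-force redshift. The growth is faster than any exponential, so that the post-Newtonian series diverges for every circular orbit, however wide.
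\end{abstract}
\maketitle

\section{Introduction}

The waveform models used in gravitational-wave astronomy draw much of their analytical input from post-Newtonian (PN) expansions. For the conservative dynamics, the longest expansions come from self-force theory, which describes a small mass $m_1$ orbiting a black hole of mass $m_2$ perturbatively in $q=m_1/m_2$. Its basic observable is Detweiler's redshift \cite{Det}, the value of $U^t=dt/ds$ on a circular orbit of frequency $\Omega$. For a Schwarzschild black hole, in units $G=c=1$,
\beq
U^t=(1-3u)^{-1/2}+q\,U_1^t(u)+O(q^2),\qquad u=(m_2\Omega)^{2/3}.
\eeq
The PN expansion of $U_1^t=-u-2u^2-5u^3-\cdots$ has the form
\beq
\label{series}
U_1^t(u)\sim\sum_{n}c_n(\ln u)\,u^n,\qquad c_n(L)=\sum_{k\ge0}c_{n,k}L^k,
\eeq
where $n$ runs over integers and half-integers and each $c_n$ is a polynomial. The term $u^n$ is of order $(n-1)$PN.

The coefficients were obtained at 2PN in Ref.~\cite{Det} and at 3PN in Ref.~\cite{BDLW}. Bini and Damour then used the solutions of the Regge-Wheeler (RW) equation found by Mano, Suzuki and Takasugi (MST) \cite{MST} to reach 4PN, 6PN, 8.5PN and 9.5PN \cite{BD4,BD6,BD85,BD95}, in agreement with the high-precision fits of Shah, Friedman and Whiting \cite{SFW}. Kavanagh, Ottewill and Wardell \cite{KOW} carried the analytical computation to 21.5PN (their results are quoted to 22.5PN in Ref.~\cite{BDG}). Johnson-McDaniel, Shah and Whiting \cite{JSW} reached 21.5PN in mixed analytical and numerical form, and inferred from their data the terms with the highest powers of $\ln u$ at all orders. The leading logarithms were later derived from the renormalization group \cite{BFLS}. Links between logarithmic terms and the energy flux are discussed in Refs.~\cite{BFLS,ME}.

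These results do not say how large the coefficients eventually become. The usual expectation is that they grow like $3^n$, because $U_1^t$ is singular at the light ring $u=1/3$ \cite{Akcay}. Bini, Damour and Geralico \cite{BDG} found the known coefficients of the associated effective one-body potential to be roughly consistent with this law. They also noticed that those with $n=21,22,23$ are somewhat larger, and left open whether this is the start of a faster growth. Recently, Ref.~\cite{Priming} studied the convergence of the PN series of individual waveform multipoles, treating the logarithm as an independent variable. It stressed that such a series may cease to converge at a point where the exact multipole is regular.

The aim of this paper is to find the large-order growth of the coefficients of the full redshift, summed over all multipoles. We prove that the series (\ref{series}) diverges for all $u>0$ and compute the rate of divergence. We know of no earlier proof of either result. We use the known interpretation of the MST renormalized angular momentum as a monodromy exponent \cite{Castro,Nasipak}, and, like Ref.~\cite{Priming}, we treat $\ln u$ as an independent variable.

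\section{Large-order terms in the PN expansion of $U_1^t(u)$}

As in Refs.~\cite{BD6,KOW,JSW}, the coefficients in Eq.~(\ref{series}) are those obtained by expanding each multipole $(l,m)$ and performing the regularized mode sum order by order. Our result is the following.

\begin{theorem}
(a) Let $n$ run over the half-integers $\frac12+\mathbb N$. For every real $L$ and every $k\ge0$,
\beq
\label{resa}
\limsup_{n\to\infty}\frac{\ln n}{n}\,|c_n(L)|^{3/n}
=\limsup_{n\to\infty}\frac{\ln n}{n}\,|c_{n,k}|^{3/n}=\frac{15}{2e}.
\eeq
(b) Let $n$ run over the integers. For all real $L\ne L'$ and every $k\ge1$,
\beq
\label{resb}
\limsup_{n\to\infty}\frac{\ln n}{n}\,|c_n(L)-c_n(L')|^{3/n}
=\limsup_{n\to\infty}\frac{\ln n}{n}\,|c_{n,k}|^{3/n}=\frac{15}{4e}.
\eeq
\end{theorem}

By (a), the terms $c_n(\ln u)u^n$ are unbounded for every $u>0$. The series in $u^{1/2}$ that multiplies any given power of $\ln u$ has zero radius of convergence. By (b), the integer orders taken alone also diverge, for all $u>0$ with at most one exception.

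The mechanism is as follows. Write the renormalized angular momentum as $\nu=l+\delta$. When $\ln u$ is treated as an independent variable, a multipole acquires singularities where $2\delta$ is a nonzero integer. For large $l=m$ one has $\delta\simeq-\frac{15}{4}l u^3$, so these singularities approach the origin like $l^{-1/3}$. Their strength is about $u^l$, and the coefficient of $u^n$ is therefore governed by the multipoles with $l\simeq n/\ln n$.

Section~\ref{sec:gen} gives a generating function for all the PN coefficients of one multipole. Section~\ref{sec:large} controls it uniformly at large $l$. Section~\ref{sec:sum} shows that the multipoles cannot cancel each other, which completes the proof. Section~\ref{sec:check} tests the formalism against the 9PN and 9.5PN results of Ref.~\cite{BD95}.

\section{A generating function for the PN expansion of each multipole}
\label{sec:gen}

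\subsection{The multipoles of the redshift}

The multipoles with $l\le1$ or $m=0$, and the regularization constant, are power series in $u$ \cite{BD6}. They affect only the $c_{n,0}$ with integer $n$, which do not enter the theorem. The multipole $(l,-m)$ is the complex conjugate of $(l,m)$. We therefore take $l\ge2$ and $1\le m\le l$, and set
\beq
v=u^{1/2},\quad \epsilon=2mv^3,\quad x=\frac{r}{2m_2},\quad z=\epsilon x,\quad f=1-\frac1x,\quad j=l+\frac12 .
\eeq
The particle is at $x_0=1/(2v^2)$, that is, at $z_0=mv$. With $x_*=x+\ln(x-1)$, the RW equation reads
\beq
\label{RW}
\frac{d^2X}{dx_*^2}+(\epsilon^2-V)X=0,\qquad V=f\left(\frac{l(l+1)}{x^2}-\frac3{x^3}\right).
\eeq
Let $\tau=\ln x$ and $\psi=(f/x)^{1/2}X$, and let a prime denote $d/d\tau$. Then
\beq
\label{Q}
\psi''=Q\psi,\qquad Q=\frac{j^2}{f}-\frac{z^2}{f^2}+\frac{16-17x}{4(x-1)^2}.
\eeq
The Wronskian $W(\psi_1,\psi_2)=\psi_1\psi_2'-\psi_1'\psi_2$ equals that of $X_1,X_2$ with respect to $x_*$.

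The retarded field is built from two solutions, whose following properties are standard \cite{Olver}. The solution $X_\rin$ is $(x-1)^{-i\epsilon}$ times a function holomorphic at $x=1$. For $|x|>1$ it is a holomorphic function of $(\ln x,\epsilon)$, once its poles in $\epsilon$ are removed by a rescaling. The solution $X_\rup$ behaves as $e^{iz}z^{i\epsilon}$ when $z\to\infty$ with $-\pi<\arg z<2\pi$. For $|z|>|\epsilon|$ it is a holomorphic function of $(\ln z,\epsilon)$. For real $v>0$ we normalize $|X_\rin|\to1$ at the horizon and $|X_\rup|\to1$ at infinity.

The contribution of the multipole $(l,m)$ to $U_1^t$ is given by Eqs.~(14) and (29)--(32) of Ref.~\cite{BD6}; see also Eq.~(3.2) of Ref.~\cite{KOW}. In our variables it is $U_{lm}={\cal U}[\psi_\rin,\psi_\rup]$, where
\beq
\label{U}
{\cal U}[\psi_1,\psi_2]=-S\,\frac{D[\psi_1]\,D[\psi_2]}{W(\psi_1,\psi_2)},\qquad
D[\psi]=\left[P_0\psi+P_1\left(\psi'+\frac{1-4u}{2f_0}\,\psi\right)\right]_{x=x_0}.
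\eeq
Let $f_0=1-2u$, $\lambda=(l-1)(l+2)/2$ and $\Lambda=\lambda(\lambda+1)$. For even $l+m$,
\begin{align}
S&=\frac{4\pi u\,|Y_{lm}(\pi/2,0)|^2}{f_0(1-3u)^2\Lambda(\Lambda^2+9m^2u^3)},\qquad
P_1=f_0\left[\Lambda f_0+3(\lambda+1-m^2)u^2\right],\nonumber\\
P_0&=\Lambda(\lambda+1)-\Lambda(\lambda+m^2+4)u+3(2\lambda^2+3\lambda+1-m^2)u^2-6(\lambda+1-m^2)u^3 .
\end{align}
For odd $l+m$,
\beq
S=\frac{4\pi u^2\,|\partial_\theta Y_{lm}(\pi/2,0)|^2}{f_0(1-3u)^2\Lambda},\qquad P_0=P_1=f_0 .
\eeq
The angular factors equal $\frac{2l+1}{4\pi}\big[\frac{(l+m-1)!!\,(l-m-1)!!}{(l+m)!!\,(l-m)!!}\big]^{\pm1}$, with the upper sign for even $l+m$. They thus lie between two fixed powers of $l$. Note that ${\cal U}$ is unchanged when either argument is rescaled.

We control the solutions through $y=\psi'/\psi$ in the region $|x|\ge K$, $|z|\le j/K$, with $K\ge100$. This region is a vertical strip in the $\tau$ plane.

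\begin{lemma}
\label{cone}
Suppose that $|y-j|\le j/2$ at a point $\tau_1$ of the strip. Then the same inequality holds in the part of the strip where $|\im(\tau-\tau_1)|\le\re(\tau-\tau_1)$, and $\int|y-j|\,|d\tau|\le j$ on every horizontal segment of this wedge. The same statement holds for $|y+j|$, with the wedge opening to the left.
\end{lemma}

\begin{proof}
In the strip, $\chi=Q/j^2-1$ obeys $|\chi|\le2/|x|+2|z/j|^2$. Hence $|\chi|$ and its integral along any horizontal segment are both smaller than $0.03$. The function $w=y/j-1$ satisfies $w'=j(\chi-2w-w^2)$. Along a ray making an angle at most $\pi/4$ with the positive real axis, and as long as $|w|\le1/2$, this gives $d|w|/|d\tau|\le j(|\chi|-0.9|w|)$. So $|w|$ cannot exceed $1/2$, and integrating the inequality gives $\int|w|\,|d\tau|\le1$. For the last statement, change $\tau$ into $-\tau$.
\end{proof}

\subsection{Making the logarithm an independent variable}

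Let $T$ be the continuation of $X$ once around a circle $|x|={\rm const}>1$, so that $(T\psi)(\tau)=-\psi(\tau+2\pi i)$. It has unit determinant. We write
\beq
\Delta=\tfrac12\trace T=\cos2\pi\delta .
\eeq
The function $\Delta$ is entire in $\epsilon^2$ and real for real $\epsilon$. We start from the determination of $\delta$ that vanishes at $v=0$. Up to a sign it is $\nu-l$ \cite{Castro,Nasipak}. Define
\beq
\label{E}
E(s)=\cosh s\delta+\frac{\sinh s\delta}{2i\sin2\pi\delta}\,(T-T^{-1}).
\eeq
This operator is even in $\delta$ and regular at $\delta=0$. Since $(T-T^{-1})^2=-4\sin^22\pi\delta$, it satisfies $E(s)E(s')=E(s+s')$ and $E(2\pi i)=T$. For $\theta=0,1$ let
\beq
\label{G}
G_\theta(v,L)={\cal U}\big[E(-2\sigma)\psi_\rin,\;E(\sigma+i\pi\theta)\psi_\rup\big],\qquad \sigma=\tfrac12L-\ln v .
\eeq

\begin{proposition}
\label{gen}
For each $(l,m)$ there is $r_1>0$ such that $G_0$ and $G_1$ are single-valued and holomorphic for $|v|<r_1$, $|v^2L|<r_1$. If $G_0=\sum g_{N,k}v^NL^k$, then the PN expansion of $U_{lm}$ is $\sum g_{N,k}u^{N/2}\ln^ku$, and $G_1=\sum(-1)^N\bar g_{N,k}v^NL^k$.
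\end{proposition}

\begin{proof}
Represent each solution by its Cauchy data at the particle. The matrix of $T$ is then a single-valued function of $u$. Under $v\to ve^{2\pi i}$, $\epsilon$ is unchanged, $\ln z_0$ increases by $2\pi i$ and $\ln x_0$ decreases by $4\pi i$. Up to factors, $\psi_\rup\to T\psi_\rup$ and $\psi_\rin\to T^{-2}\psi_\rin$. The shift $\sigma\to\sigma-2\pi i$ undoes both changes, so $G_\theta$ is single-valued.

As $\epsilon\to0$, $X_\rin$ tends at fixed $x$ to the static solution
\beq
\label{static}
X_{\rm st}=x^3P^{(0,4)}_{l-2}(2x-1),
\eeq
where $P^{(0,4)}_{l-2}$ is a Jacobi polynomial. At fixed $z$, $X_\rup$ tends to a multiple of $zh_l^{(1)}(z)$. If $K$ is large and then $\epsilon$ is small, the hypotheses of Lemma~\ref{cone} hold for $y_\rin$ at $x=K$ and for $y_\rup$ at $z=ij/K$. Therefore $|y_\rin-j|\le j/2$ and $|y_\rup+j|\le j/2$ at the particle, for small $v$ with $|\arg v|\le2\pi$.

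On the circle $|x|=|x_0|$ we have $Q=j^2+O(v^2)$, so $T=1+O(v^2)$. The operators $E$ in Eq.~(\ref{G}) are thus close to the identity when $r_1$ is small. The logarithmic derivatives of the two arguments of ${\cal U}$ stay bounded and separated, so $G_\theta$ is bounded and its singularity at $v=0$ is removable. The Taylor series of $G_0$ converges in the whole domain. This domain contains the points $L=2\ln v$ for small $v>0$, where $\sigma=0$ and $G_0=U_{lm}$. This identifies the PN expansion.

Finally, take $v>0$ and $L$ real, and continue to $ve^{i\pi}$. Up to factors, $\psi_\rup\to\bar\psi_\rup$ and $\psi_\rin\to T^{-1}\bar\psi_\rin$, while $\sigma\to\sigma-i\pi$. Hence $G_0(-v,L)={\cal U}[E(-2\sigma)\bar\psi_\rin,E(\sigma-i\pi)\bar\psi_\rup]$. Complex conjugation turns $T$ into $T^{-1}$ and $E(s)$ into $E(\bar s)$, so $\overline{G_0(-v,L)}=G_1(v,L)$.
\end{proof}

We now write $G_\theta$ in the basis $e_1=\psi_\rin/\psi_\rin(x_0)$, $e_2=\psi_\rup/\psi_\rup(x_0)$. Set
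\beq
Te_1=t_{11}e_1+t_{21}e_2,\qquad Te_2=t_{12}e_1+t_{22}e_2,\qquad D_i=D[e_i],\qquad W=W(e_1,e_2).
\eeq
The two arguments of ${\cal U}$ in Eq.~(\ref{G}) are proportional to $e_1+\alpha e_2$ and $e_2+\beta e_1$. With $s=\sigma+i\pi\theta$,
\beq
\label{ab}
\alpha=\frac{-t_{21}\sinh2\sigma\delta}{i\sin2\pi\delta\,(\cosh2\sigma\delta-\kappa\sinh2\sigma\delta)},\qquad
\beta=\frac{t_{12}\sinh s\delta}{i\sin2\pi\delta\,(\cosh s\delta-\kappa\sinh s\delta)},
\eeq
where
\beq
\label{kappa}
\kappa=\frac{t_{11}-t_{22}}{2i\sin2\pi\delta},\qquad \kappa^2=1+\frac{t_{12}t_{21}}{\sin^22\pi\delta}.
\eeq
It follows that
\beq
\label{Gexact}
G_\theta-U_{lm}=-\frac SW\,\frac{\beta D_1^2+\alpha D_2^2+2\alpha\beta D_1D_2}{1-\alpha\beta}.
\eeq

\subsection{Two exact identities}

The following identities will fix the signs of the singular terms.

\begin{lemma}
\label{ident}
For real $v>0$,
\beq
\label{id}
t_{12}W=2i\epsilon\,\frac{t_{12}+t_{22}-e^{-2\pi\epsilon}}{|\psi_\rup(x_0)|^2},\qquad
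t_{21}W=2i\epsilon\,\frac{t_{11}+t_{21}-\mu}{|\psi_\rin(x_0)|^2},\qquad
\mu=\frac{\Delta e^{2\pi\epsilon}-1}{\sinh2\pi\epsilon}.
\eeq
\end{lemma}

\begin{proof}
Along $\arg z=-\pi/2$, the solutions $TX_\rup$ and $e^{-2\pi\epsilon}X_\rup$ have the same growing asymptotic form. Their difference is therefore a multiple of the decaying solution:
\[
T\psi_\rup=e^{-2\pi\epsilon}\psi_\rup+s_\infty\bar\psi_\rup .
\]
Evaluating this at $x_0$ gives $s_\infty=(t_{12}+t_{22}-e^{-2\pi\epsilon})\,\psi_\rup(x_0)/\bar\psi_\rup(x_0)$. Since $W(\bar\psi_\rup,\psi_\rup)=2i\epsilon$, we have $t_{12}W=W(Te_2,e_2)=2i\epsilon s_\infty/\psi_\rup(x_0)^2$. This is the first identity.

In the basis $(X_\rin,\bar X_\rin)$, the monodromy about $x=1$ is $T_1={\rm diag}(e^{2\pi\epsilon},e^{-2\pi\epsilon})$. The product $TT_1^{-1}$ is a monodromy about $x=0$, where the exponents of $X$ are $3$ and $-1$. Its trace is thus $2$. Together with $\trace T=2\Delta$, this fixes the diagonal of $T$ in that basis, and gives $T\psi_\rin=\mu\psi_\rin+s_H\bar\psi_\rin$. The second identity follows as before from $t_{21}W=W(e_1,Te_1)$ and $W(\psi_\rin,\bar\psi_\rin)=2i\epsilon$.
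\end{proof}

\section{Multipoles of high degree}
\label{sec:large}

From now on $K=100$, and $l\ge l_0$ with $l_0$ large enough. Define
\beq
\rho_m=\left(\frac{2l}{15m^2}\right)^{1/6},\qquad \rho=\rho_l=\left(\frac2{15l}\right)^{1/6}\le\rho_m .
\eeq
All estimates are uniform in $m$, in $v$, and in $L$ on bounded sets. The letters $C$ and $c$ denote positive constants. We write $A=\cO(|v|^{pl})$ when $|A|\le C^l|v|^{pl-C}$, and likewise with $\rho$ in place of $|v|$. For $p>0$ such a quantity decays faster than any exponential in $l$, because $\rho\to0$.

\subsection{The monodromy matrix}

\begin{lemma}
\label{mono}
Let $0<|v|\le\min(1.2\rho_m,2\rho)$ and $|\arg v|\le2\pi$. At the particle, $y_\rin=j(1+o(1))$ and $y_\rup=-j(1+o(1))$ as $l\to\infty$. Moreover
\beq
\label{tij}
t_{12}=\cO(|v|^{2l}),\qquad t_{21}=\cO(|v|^{4l}),\qquad
t_{11}=e^{2\pi id},\qquad d(v)=-\tfrac12(v/\rho_m)^6+O(1/l).
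\eeq
\end{lemma}

The leading term of $d$ is the large-$l$ limit of the $\epsilon^2$ term in the MST expansion of $\nu$. What we need is its validity up to $|\epsilon|^2\sim l$.

\begin{proof}
In this domain $|\epsilon|^2=\frac{8l}{15}|v/\rho_m|^6<2l$. We first check the hypotheses of Lemma~\ref{cone} on the two edges of the strip.

\emph{Inner edge.} Put $x=\cosh^2(\zeta/2)$. On compact sets that avoid $i\pi\mathbb Z$, Eq.~(\ref{RW}) becomes $X_{\zeta\zeta}=[j^2+O(l)]X+O(1)X_\zeta$. The ratio $Z=(jX-X_\zeta)/(jX+X_\zeta)$ then obeys $Z_\zeta=-2jZ+O(1)$ while $|Z|\le1$. Consequently, on a fixed polygonal path along which $\re\zeta$ strictly increases, $|Z|\le1$ at the start implies $Z=O(1/l)$ at the end.

Let $\zeta_K>1$ correspond to $x=K$, and let $\zeta_1=\zeta_K-1$. The path $-\zeta_1\to i\to\zeta_1$ is a closed loop in the $x$ plane that encircles $1$ and not $0$. It reproduces $X_\rin$ up to a factor. Since $dx/d\zeta$ is odd, $Z(-\zeta_1)=1/Z(\zeta_1)$. If $|Z(\zeta_1)|\ge1$, we would have $|Z(-\zeta_1)|\le1$ and hence $Z(\zeta_1)=O(1/l)$, a contradiction. So $|Z(\zeta_1)|<1$, which gives $Z(\zeta_K)=O(1/l)$. Thus $y_\rin=j(1-1/K)^{-1/2}+O(1)$ at $x=K$.

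\emph{Outer edge.} On the ray $z=it$, $t\ge j/K$, we have $f=1+O(l^{-1/2})$. Put $P=(1+j^2/t^2)^{1/2}$ and $Y=-fX_t/(PX)$, and note that $|P_t/P^2|\le1/j$. While $|Y|\le2$, Eq.~(\ref{RW}) gives $Y_t=P\,[Y^2-1+O(l^{-1/2})]$. For $X_\rup$ we have $Y\to1$ as $t\to\infty$, and the point $Y=1$ is attracting for decreasing $t$. Hence $Y=1+O(l^{-1/2})$ on the whole ray. Thus $y_\rup=-j(1+K^{-2})^{1/2}(1+o(1))$ at $z=ij/K$.

\emph{Off-diagonal entries.} Let $\tau_0=\ln x_0$. Since $|x_0|\to\infty$ and $|z_0|/j\le|v|\to0$, the segment from $\tau_0$ to $\tau_0+2\pi i$ lies far inside both wedges of Lemma~\ref{cone}. Because $Q$ is periodic, the difference $H(\tau)=y(\tau+2\pi i)-y(\tau)$ satisfies
\[
H'=-[y(\tau+2\pi i)+y(\tau)]\,H .
\]
We integrate this horizontally, starting inside the wedge at a bounded distance from the edge of the strip, where $|H|\le j$. By Lemma~\ref{cone},
\[
|H_\rin(\tau_0)|\le C^l|x_0|^{-2j},\qquad |H_\rup(\tau_0)|\le C^l|z_0/j|^{2j}.
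\]
Now $t_{21}W=-e_1(\tau_0+2\pi i)H_\rin(\tau_0)$ and $t_{12}W=e_2(\tau_0+2\pi i)H_\rup(\tau_0)$. Also $|e_{1,2}(\tau_0+2\pi i)|\le e^{3\pi j}$ and $|W|\ge j$. The bounds on $t_{12}$ and $t_{21}$ follow.

\emph{Diagonal entry.} The function $y_0=\sqrt Q-Q'/(4Q)$ is holomorphic and periodic in the strip, and satisfies $y_0'+y_0^2-Q=O(1)$ there. So
\[
(y_\rin-y_0)'+(y_\rin+y_0)(y_\rin-y_0)=O(1),\qquad \re(y_\rin+y_0)\ge j .
\]
Integrating over a horizontal segment of unit length gives $y_\rin=y_0+O(1/l)$ between $\tau_0$ and $\tau_0+2\pi i$. The same argument applies to $y_\rup$, with $-\sqrt Q$ in place of $\sqrt Q$. This proves the first statement of the lemma.

Finally, $t_{11}+t_{21}=-\exp\int_{\tau_0}^{\tau_0+2\pi i}y_\rin\,d\tau$. The integral of $Q'/Q$ over a period vanishes, because $|\chi|<1$. The integral of $\sqrt Q$ can be moved to $|x|=K$, where
\[
\sqrt Q=jf^{-1/2}-\frac{\epsilon^2x^2}{2j}f^{-3/2}+O(1/l).
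\]
The constant terms in the Laurent expansions of $f^{-1/2}$ and $x^2f^{-3/2}$ are $1$ and $15/8$. Since $e^{2\pi ij}=-1$, we obtain $d=-15\epsilon^2/(16j)+O(1/l)$, as claimed.
\end{proof}

\subsection{Singularities of the generating function}

We treat the two parts of the theorem together, with $b=1$ for part (a) and $b=2$ for part (b). Let ${\cal L}$ be one of the operations on functions of $L$ that appear in the theorem. For $b=1$, it evaluates at a real $L$ or extracts the coefficient of $L^k$. For $b=2$, it takes the difference between two distinct real values of $L$ or extracts the coefficient of $L^k$ with $k\ge1$. In all cases ${\cal L}[e^{-bL/2}]$ is real and nonzero. Changing the sign of ${\cal L}$ if necessary, we take it positive. Define
\beq
\label{F}
F_{lm}(v)={\cal L}\big[G_0+(-1)^bG_1\big],\qquad
{\cal C}_N=\sum_{l\ge2}\sum_{m=1}^l\re\,[v^N]F_{lm},
\eeq
where $[v^N]$ extracts a Taylor coefficient. By Proposition~\ref{gen}, ${\cal C}_N={\cal L}[c_{N/2}]$ when $N$ has the parity of $b$, and ${\cal C}_N=0$ otherwise. Any part of $G_\theta$ that depends on neither $L$ nor $\theta$, such as $U_{lm}$, drops out of $F_{lm}$.

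\begin{proposition}
\label{sing}
(i) In the disc $|v|\le\min(0.96\rho_m,2\rho)$, $F_{lm}$ is holomorphic and $F_{lm}=\cO(|v|^{2l})$.

(ii) Let $m\ge l/2$. There are 24 points
\beq
v_{ah}=a^{1/6}e^{i\pi h/6}\rho_m\,[1+O(1/l)],\qquad a=1,2,\quad h=0,\dots,11,
\eeq
with $v_{10}$ and $v_{20}$ real, such that $F_{lm}$ continues holomorphically to $|v|\le1.15\rho_m$ minus the discs $B_{ah}=\{|v-v_{ah}|<\rho^{l/2}\}$. On the circle $|v|=1.15\rho_m$, $F_{lm}=\cO(\rho^{2l})$.

(iii) In the situation of (ii), let $p=2$ if $(b,a)=(2,1)$, and $p=1$ otherwise. For $g$ holomorphic on the closure of $B_{ah}$,
\beq
\label{Iup}
I_{ah}\equiv\frac1{2\pi i}\oint_{\partial B_{ah}}F_{lm}\,g\,\frac{dv}v=\cO(\rho^{2pl})\,\sup_{B_{ah}}|g| .
\eeq
If moreover $h=0$, $a\le b$, $g(v_{a0})>0$ and $g=g(v_{a0})(1+o(1))$ on $B_{a0}$, then
\beq
\label{Ilow}
\re I_{a0}\ge C^{-l}\rho^{2pl}\,g(v_{a0}).
\eeq
\end{proposition}

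\begin{proof}
From $\det T=1$ and Lemma~\ref{mono},
\beq
\label{Delta}
t_{22}=e^{-2\pi id}+\cO(|v|^{6l}),\qquad \Delta=\cos2\pi d+\cO(|v|^{6l}).
\eeq

(i) In this disc $\frac12|v/\rho_m|^6<0.392$. Hence $\delta^2$ is holomorphic and $|\delta|\le0.4$. For the values of $s$ in Eq.~(\ref{G}), both $e^{|s\delta|}$ and $|\sinh s\delta/\sin2\pi\delta|$ are at most $C|v|^{-C}$. At each point choose the sign of $\delta$ so that $\re\kappa\ge0$. Then $|\kappa-1|^2\le|\kappa^2-1|$, and Eq.~(\ref{kappa}) gives
\[
\cosh s\delta-\kappa\sinh s\delta=e^{-s\delta}\,[1+\cO(|v|^{3l})],
\]
also with $2\sigma$ in place of $s$. So $\beta=\cO(|v|^{2l})$ and $\alpha=\cO(|v|^{4l})$. The claim follows from Eq.~(\ref{Gexact}).

(ii) Consider the annulus $0.95\le|v|/\rho_m\le1.15$. By Cauchy's inequalities, the estimates (\ref{tij}) and (\ref{Delta}) can be differentiated there. In particular
\beq
\label{dprime}
\rho_m\,\partial_vd=-3(v/\rho_m)^5+O(1/l).
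\eeq
By Rouch\'e's theorem, $\partial_v\Delta$ has exactly one zero near each of the 24 zeros of $\sin[\pi(v/\rho_m)^6]$ in the annulus. We call these points $v_{ah}$. By uniqueness and the reality of $\Delta$, those with $h=0$ are real.

At $v_{ah}$, the derivative of Eq.~(\ref{Delta}) gives $\sin2\pi d=\cO(\rho^{6l})$. So $\sin2\pi d$ has one simple zero in each $B_{ah}$, at distance $\cO(\rho^{6l})$ from the centre. Outside the discs, $1/\sin2\pi d=\cO(\rho^{-l/2})$, and the equation $\cos2\pi\delta=\Delta$ has a holomorphic root
\[
\delta=d+\cO(\rho^{6l})/\sin2\pi d .
\]
This root continues the one used in (i). It is single-valued, because away from the points $v_{ah}$ it is the root nearest to $-\frac12(v/\rho_m)^6$.

Outside the discs, both $\kappa$ and $\sin2\pi\delta/\sin2\pi d$ equal $1+\cO(\rho^{5l})$, and $\alpha\beta\sin2\pi d=\cO(\rho^{5l})$. Equations (\ref{ab}) and (\ref{Gexact}) then give
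\beq
\label{Gapprox}
G_\theta-U_{lm}=\frac{A_\infty\big(e^{2\pi i\theta d}e^{dL}v^{-2d}-1\big)+A_H\big(e^{2dL}v^{-4d}-1\big)+\cO(\rho^{5l})}{\sin2\pi d},
\eeq
where
\beq
\label{A}
A_\infty=-\frac{SD_1^2\,t_{12}}{2iW}=\cO(\rho^{2l}),\qquad A_H=\frac{SD_2^2\,t_{21}}{2iW}=\cO(\rho^{4l}).
\eeq
This proves (ii).

(iii) The functions $A_\infty$, $A_H$ and $d$ are holomorphic inside the discs as well. Equation (\ref{Gapprox}) gives
\beq
\label{Fapprox}
F_{lm}\sin2\pi d=\big[1+(-1)^be^{2\pi id}\big]A_\infty v^{-2d}{\cal L}[e^{dL}]
+\big[1+(-1)^b\big]A_Hv^{-4d}{\cal L}[e^{2dL}]+\cO(\rho^{5l}).
\eeq
The remainder contributes $\cO(\rho^{5l})\sup|g|$ to $I_{ah}$. The other terms contribute their residue at the zero of $\sin2\pi d$, where $d=\pm a/2$. For $(b,a)=(2,1)$ the first bracket vanishes at that point, and only the $A_H$ term remains. This proves Eq.~(\ref{Iup}).

Now let $h=0$ and $a\le b$, so that $d=-a/2$ at the pole. At $v_{a0}$, each of $t_{11}$, $t_{22}$ and $\Delta$ equals $(-1)^a+o(1)$. Also $\epsilon\to+\infty$, so $\mu=2(-1)^a+o(1)$. By Lemma~\ref{mono}, $W\simeq-2j$, and $D_{1,2}^2\simeq\lambda^6$ for even $l+m$, while $D_{1,2}^2\simeq j^2$ for odd $l+m$. Finally $S>0$. Lemma~\ref{ident} therefore gives, at $v_{a0}$,
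\beq
\label{Asign}
A_\infty=-(-1)^a\frac{\epsilon S|D_1|^2}{4j^2|\psi_\rup(x_0)|^2}\,[1+o(1)],\qquad
A_H=-(-1)^a\frac{\epsilon S|D_2|^2}{4j^2|\psi_\rin(x_0)|^2}\,[1+o(1)].
\eeq

To bound these from below, we use the Volterra equations for $X_\rup$ and $X_\rin$ on the real axis. Their kernel is $\pm\epsilon^{-1}\sin[\epsilon(x_*-x_*')]\,V$, with $V\ge0$. Bounding the sine by $1$ gives $|X_\rup|\le e^{j^2/z}$. This is at most $C^l$ at the point $z=e^{-\pi/2}j/K$, which belongs to the wedge of Lemma~\ref{cone}. That lemma then gives $|\psi_\rup(x_0)|\le C^l(j/z_0)^j=\cO(\rho^{-l})$. Bounding the sine by its argument gives $|X_\rin|\le X_{\rm st}$. The Jacobi polynomial in Eq.~(\ref{static}) has its zeros in $0<x<1$ and leading coefficient $\binom{2l}{l-2}$ in $x$. So $X_{\rm st}\le4^lx^{l+1}$, and $\psi_\rin(x_0)=\cO(\rho^{-2l})$. Hence, at $v_{a0}$,
\beq
|A_\infty|\ge C^{-l}\rho^{2l},\qquad |A_H|\ge C^{-l}\rho^{4l}.
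\eeq
By Cauchy's inequalities, moving from $v_{a0}$ to the pole changes these amplitudes by only $\cO(\rho^{8l})$.

The leading term in Eq.~(\ref{Fapprox}) is the one with $A=A_\infty$ if $a=b$, and the one with $A=A_H$ if $(b,a)=(2,1)$. In each case its value at the pole is $2Av^b{\cal L}[e^{-bL/2}]$. By Eq.~(\ref{dprime}), the derivative of $\sin2\pi d$ there is $-(-1)^a2\pi|\partial_vd|\,[1+o(1)]$. This sign cancels the one in Eq.~(\ref{Asign}), and
\[
I_{a0}=\frac{|A|\,v_{a0}^{\,b-1}}{\pi|\partial_vd|}\,{\cal L}[e^{-bL/2}]\;g(v_{a0})\,[1+o(1)].
\]
This proves Eq.~(\ref{Ilow}).
\end{proof}

\section{Summing over the multipoles}
\label{sec:sum}

By Eq.~(\ref{Ilow}), the dominant singularities on the positive axis all contribute with the same sign. The complex ones could still cancel them at a given order. We suppress the complex ones by averaging over neighbouring orders. For large $N$, set
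\beq
l_*=\frac N{2\ln N},\qquad v_*=\left(\frac{2b}{15l_*}\right)^{1/6},\qquad
\Gamma_N=e^{-N/6}v_*^{-N}=\left(\frac{15N}{4eb\ln N}\right)^{N/6}.
\eeq
Fix $0\le\eta\le1/2$, let $J=\lfloor\eta N\rfloor$, and define
\beq
\label{Phi}
\Phi_N=2^{-J}\sum_{s=0}^J\binom Js v_*^{\,s}\,{\cal C}_{N+s}
=\sum_{l,m}\re\frac1{2\pi i}\oint F_{lm}\,g\,\frac{dv}v,\qquad
g(v)=v^{-N}\left(\frac{1+v_*/v}2\right)^{J}.
\eeq
Each contour is a small circle around the origin. By Proposition~\ref{sing}(i), only $l\le N$ contributes, so the sum has at most $N^2$ terms. By Proposition~\ref{gen}, the multipoles with $l<l_0$ contribute at most $C^N$, which is negligible compared with $\Gamma_Ne^{-N}$.

For the other multipoles write $l=\xi l_*$. When $\xi\ge1/10$ we have $\ln l=(1+o(1))\ln N$, and so
\beq
\label{weight}
C^{\pm l}\rho^{2pl}=\exp\big[-\tfrac16\,p\,\xi N\,(1+o(1))\big].
\eeq
On a circle $|v|^6=R\rho^6$ we have $|v_*/v|^6=b\xi/R$. A term of size $\cO(\rho^{2pl})$ located on such a circle thus contributes to $\Phi_N$ at most
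\beq
\label{bound}
\Gamma_N\,e^{o(N)}\left[\frac{eb\xi}R\,\max\Big(1,\frac{b\xi}R\Big)^{\eta}\,e^{-p\xi(1+o(1))}\right]^{N/6}.
\eeq
For $\xi<1/10$ the same bound holds without the last exponential. For $\eta=0$, the maximum of the bracket over $\xi$ is $b/(pR)+o(1)$. We choose the contours as follows.

\begin{enumerate}
\item If $\xi<1/10$ or $\xi>10$, we use the circle $|v|=0.96\rho$, for which $R>0.78$ and $p=1$. The bracket is smaller than $0.7$.
\item If $1/10\le\xi\le10$ and $m<l/2$, we use the circle $|v|=1.2\rho<0.96\rho_m$, for which $R>2.9$ and $p=1$.
\item If $1/10\le\xi\le10$ and $m\ge l/2$, we write the integral as one over $|v|=1.15\rho_m$, minus $\sum_{a,h}I_{ah}$. On the circle, $R>2.3$ and $p=1$. On the discs, $R\ge a+o(1)$, and therefore $pR\ge b+o(1)$.
\end{enumerate}

\emph{Upper bound.} Take $\eta=0$, so that $\Phi_N={\cal C}_N$. In every case the bracket in Eq.~(\ref{bound}) is at most $1+o(1)$. Hence
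\beq
\label{upper}
|{\cal C}_N|\le\Gamma_N\,e^{o(N)}.
\eeq

\emph{Lower bound.} Take $\eta>0$ small. The bracket stays below a constant smaller than $1$ for all the circles, and for the discs with $a>b$. Therefore
\beq
\label{Phi2}
\Phi_N=-\sum_{l,m}\;\sum_{a\le b}\;\sum_{h=0}^{11}\re I_{ah}+O(\Gamma_Ne^{-cN}),
\eeq
where only the multipoles of case 3 are summed. For these multipoles $C^l=e^{o(N)}$, and $v_*/|v_{ah}|$ lies in a fixed compact subset of $(0,\infty)$.

On a disc with $h\ne0$, the argument of $v$ stays away from zero, so $|1+v_*/v|\le e^{-c}(1+v_*/|v|)$. Also $|v|=v_{a0}[1+O(1/l)]$ there, and $N/l=O(\ln N)$. It follows that
\beq
\label{filter}
\sup_{B_{ah}}|g|\le e^{-c\eta N+O(\ln N)}\,g(v_{a0})\qquad(h\ne0).
\eeq
On $B_{a0}$ we have $|\partial_vg/g|\le CN/\rho$, so $g$ satisfies the hypotheses of Eq.~(\ref{Ilow}). Equations (\ref{Iup}), (\ref{Ilow}) and (\ref{filter}) now show that, for large $N$ and for every $(l,m,a)$ in Eq.~(\ref{Phi2}),
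\beq
\sum_{h=0}^{11}\re I_{ah}\ge\tfrac12\,C^{-l}\rho^{2pl}g(v_{a0})>0 .
\eeq
We may therefore bound the sum from below by the single term $l=m=\lfloor l_*\rfloor$, $a=b$. For this term $p=1$ and $v_{b0}=v_*[1+O(1/l)]$, so $g(v_{b0})=v_*^{-N}e^{o(N)}$. With Eq.~(\ref{weight}) we obtain
\beq
|\Phi_N|\ge\Gamma_N\,e^{-o(N)}.
\eeq

The binomial weights in Eq.~(\ref{Phi}) add up to one. Hence there is an $N'$ with $N\le N'\le(1+\eta)N$ and
\[
|{\cal C}_{N'}|\ge v_*^{\,N-N'}|\Phi_N|\ge e^{-N'/6-o(N)}\,v_*^{-N'}.
\]
It has the parity of $b$, since ${\cal C}_{N'}\ne0$. For this order,
\beq
\frac{\ln N'}{N'}\,|{\cal C}_{N'}|^{6/N'}\ge\frac{15}{4eb\,(1+\eta)}-o(1).
\eeq
As $\eta$ is arbitrarily small, this inequality and Eq.~(\ref{upper}) give
\beq
\limsup_{N\to\infty}\frac{\ln N}N\,|{\cal C}_N|^{6/N}=\frac{15}{4eb}.
\eeq
Setting $n=N/2$ gives Eq.~(\ref{resa}) for $b=1$ and Eq.~(\ref{resb}) for $b=2$. This completes the proof of the theorem.

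\section{Comparison with known terms at the 9 and 9.5 PN levels}
\label{sec:check}

This section is a test and is not used in the proof. We neglect horizon absorption, which is an effect of relative order $u^4$ \cite{PS}, by taking $t_{21}=0$ and $e_1$ real. Then $\alpha=0$, $\kappa=1$ and $t_{22}=e^{-2\pi i\delta}$. Since $\im W=\epsilon/|\psi_\rup(x_0)|^2$, the first identity (\ref{id}) becomes $t_{12}\bar W=2i\epsilon(t_{22}-e^{-2\pi\epsilon})/|\psi_\rup(x_0)|^2$. By Eq.~(\ref{Gexact}), the logarithmic and half-integer terms of $U_1^t$ are then those of
\beq
\label{flux}
-\frac2{1-3u}\sum_{l,\,m>0}{\cal F}_{lm}\,\frac{\cos2\pi\delta-e^{-2\pi\epsilon}}{\epsilon\,\sin2\pi\delta},\qquad
{\cal F}_{lm}=\frac{(1-3u)\,\epsilon^2S\,D_1^2}{|W\psi_\rup(x_0)|^2}.
\eeq
Here $q^2{\cal F}_{lm}$ is the energy flux carried to infinity by the multipoles $(l,\pm m)$. The denominator $\sin2\pi\delta$ is the one that causes the divergence.

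Up to relative corrections of order $u^3$, we can write
\beq
\frac{{\cal F}_{lm}}{1-3u}=\frac{32}5\,u^{5+\delta}\,\frac{2\pi\epsilon}{1-e^{-2\pi\epsilon}}\,\phi_{lm}(u),\qquad
\delta=4m^2\nu_2(l)\,u^3 ,
\eeq
with $\nu_2(l)=-\frac{107}{210},-\frac{13}{42},-\frac{1571}{6930}$ for $l=2,3,4$ \cite{MST,BD6}. Through order $u^2$, the known fluxes \cite{TS} give
\begin{align}
\phi_{22}&=1-\frac{44}{21}u-\frac{3532}{1323}u^2,&
\phi_{21}&=\frac u{36}+\frac{25}{504}u^2,&
\phi_{33}&=\frac{1215}{896}u-\frac{6075}{896}u^2,\nonumber\\
\phi_{31}&=\frac u{8064}-\frac{u^2}{3456},&
\phi_{32}&=\frac5{63}u^2,&
\phi_{44}&=\frac{1280}{567}u^2,\qquad \phi_{42}=\frac5{3969}u^2 .
\end{align}
To this accuracy, in its integer and half-integer parts separately, Eq.~(\ref{flux}) reduces to
\beq
\label{towers}
-\frac{64}5\sum_{l,\,m>0}u^{5+\delta}\,\phi_{lm}\left(\frac1\delta-\frac{\pi\delta}\epsilon\right).
\eeq
This has the structure inferred from numerical data in Ref.~\cite{JSW}. Its first logarithmic and half-integer terms are the known $-\frac{64}5u^5\ln u$ and $-\frac{13696}{525}\pi u^{13/2}$. At the 9PN and 9.5PN levels, with the contributions ordered by increasing $l$, it gives
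\begin{align}
c_{10,2}&=-\frac{128}5\left(\frac{12037393}{2222640}+\frac{2386397}{127008}-\frac{22524998}{2750517}\right)=-\frac{4027582708}{9823275},\nonumber\\
c_{21/2,1}&=\frac{512\pi}5\left(-\frac{48280433}{11113200}+\frac{3564041}{1016064}\right)=-\frac{99186502}{1157625}\,\pi .
\end{align}
These are exactly the coefficients $\gamma_9$ and $-\beta_{9.5}$ of Ref.~\cite{BD95}, first found in Ref.~\cite{SFW}.

\section{Concluding remarks}

We have determined the large-order growth of the half-integer and logarithmic terms in the PN expansion of $U_1^t(u)$. Each multipole has a convergent expansion for small $u$, but the expansion of their sum diverges at every $u>0$. The rate of divergence is set by the large-$l$ behavior of the renormalized angular momentum, rather than by the position of the light ring.

This does not conflict with the approximate $3^n$ growth seen at the known orders \cite{BDG}. The quantity $[15n/(2e\ln n)]^{1/3}$ reaches $3$ only near $n=35$, and its integer-order analogue only near $n=90$. These figures are only indicative, because the theorem leaves factors $e^{o(n)}$ undetermined. We have not determined the growth of the non-logarithmic coefficients $c_{n,0}$ with integer $n$, which involve an infinite regularized mode sum. Nor have we estimated the error of an optimally truncated series.

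The result carries over to the effective one-body formalism. The part of its main radial potential that is linear in the mass ratio is \cite{LBW,BBL,Akcay}
\beq
a(u)=-(1-3u)^{3/2}\,U_1^t(u)-\frac{u(1-4u)}{\sqrt{1-3u}} .
\eeq
The last term is a power series in $u$. The factor $(1-3u)^{3/2}$ can be absorbed in $S$ without changing any step of the proof. Equations (\ref{resa}) and (\ref{resb}) therefore hold, with the same constants, for the PN coefficients of $a(u)$. In particular, the PN series of $a(u)$ also diverges for every $u>0$.

\begin{thebibliography}{99}

\bibitem{Det} S.~Detweiler, Phys. Rev. D {\bf 77}, 124026 (2008), arXiv:0804.3529.

\bibitem{BDLW} L.~Blanchet, S.~Detweiler, A.~Le Tiec and B.~F.~Whiting, Phys. Rev. D {\bf 81}, 064004 (2010), arXiv:0910.0207.

\bibitem{MST} S.~Mano, H.~Suzuki and E.~Takasugi, Prog. Theor. Phys. {\bf 96}, 549 (1996).

\bibitem{BD4} D.~Bini and T.~Damour, Phys. Rev. D {\bf 87}, 121501 (2013).

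\bibitem{BD6} D.~Bini and T.~Damour, Phys. Rev. D {\bf 89}, 064063 (2014), arXiv:1312.2503.

\bibitem{BD85} D.~Bini and T.~Damour, Phys. Rev. D {\bf 89}, 104047 (2014).

\bibitem{BD95} D.~Bini and T.~Damour, ``Detweiler's gauge-invariant redshift variable: analytic determination of the nine and nine-and-a-half post-Newtonian self-force contributions,'' Phys. Rev. D {\bf 91}, 064050 (2015).

\bibitem{SFW} A.~G.~Shah, J.~L.~Friedman and B.~F.~Whiting, Phys. Rev. D {\bf 89}, 064042 (2014).

\bibitem{KOW} C.~Kavanagh, A.~C.~Ottewill and B.~Wardell, Phys. Rev. D {\bf 92}, 084025 (2015), arXiv:1503.02334.

\bibitem{BDG} D.~Bini, T.~Damour and A.~Geralico, Phys. Rev. D {\bf 93}, 104017 (2016), arXiv:1601.02988, Table I and Sec.~III.

\bibitem{JSW} N.~K.~Johnson-McDaniel, A.~G.~Shah and B.~F.~Whiting, Phys. Rev. D {\bf 92}, 044007 (2015), arXiv:1503.02638.

\bibitem{BFLS} L.~Blanchet, S.~Foffa, F.~Larrouturou and R.~Sturani, Phys. Rev. D {\bf 101}, 084045 (2020), arXiv:1912.12359.

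\bibitem{ME} C.~Munna and C.~R.~Evans, Phys. Rev. D {\bf 106}, 044004 (2022), arXiv:2203.13832.

\bibitem{Akcay} S.~Akcay, L.~Barack, T.~Damour and N.~Sago, Phys. Rev. D {\bf 86}, 104041 (2012).

\bibitem{Priming} ``Priming black hole perturbations for the strong field,'' arXiv:2612.17318 (2026).

\bibitem{Castro} A.~Castro, J.~M.~Lapan, A.~Maloney and M.~J.~Rodriguez, Class. Quantum Grav. {\bf 30}, 165005 (2013).

\bibitem{Nasipak} Z.~Nasipak, ``Connecting scattering, monodromy, and MST's renormalized angular momentum for the Teukolsky equation in Kerr spacetime,'' arXiv:2412.06503.

\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions} (Academic Press, New York, 1974), Chaps.~5 and 7.

\bibitem{PS} E.~Poisson and M.~Sasaki, Phys. Rev. D {\bf 51}, 5753 (1995).

\bibitem{TS} H.~Tagoshi and M.~Sasaki, Prog. Theor. Phys. {\bf 92}, 745 (1994).

\bibitem{LBW} A.~Le Tiec, L.~Blanchet and B.~F.~Whiting, Phys. Rev. D {\bf 85}, 064039 (2012).

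\bibitem{BBL} E.~Barausse, A.~Buonanno and A.~Le Tiec, Phys. Rev. D {\bf 85}, 064010 (2012).

\end{thebibliography}

\end{document}
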